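# Walls between $G$-Hilb and iterated Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset \mathrm{SL}(3,\mathbb C)$ be a finite group and let $A$ be a nontrivial proper normal subgroup, with quotient $T$. For abelian $G$, Wormleighton conjectured that $G$-Hilb can be joined to $T$-Hilb($A$-Hilb) by a path of stability conditions whose walls carry, as labels from Reid's recipe, all the nontrivial characters of $T$. We show that this is false when walls of type III are excluded, as in the original formulation, and true for every abelian group once they are admitted. We then label walls by the generators of destabilising submodules. For these labels we prove a stronger statement, which also covers non-abelian groups, provided that $T$ has a free orbit in the fibre of $A$-Hilb over the origin.

## 1. Introduction

A resolution of a Gorenstein variety is *crepant* if it preserves the canonical bundle. For a finite subgroup $G\subset\mathrm{SL}(3,\mathbb C)$, the quotient $\mathbb C^3/G$ always has crepant resolutions, and usually several. One of them is the $G$-Hilbert scheme. This was proved by Nakamura [Na] for abelian groups and by Bridgeland, King and Reid [BKR] in general.

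Craw and Ishii [CI] showed that, for abelian $G$, every projective crepant resolution is a moduli space $\mathcal M_C$ of $G$-constellations, where $C$ is a chamber in a space $\Theta$ of stability conditions. Yamagishi [Ya] extended this to all finite groups. These results do not locate the chambers of a given resolution relative to the chamber $C_0$ of $G$-Hilb.

A natural test case comes from a normal subgroup $1\ne A\subsetneq G$ with quotient $T=G/A$. The iterated Hilbert scheme $T$-Hilb($A$-Hilb $\mathbb C^3$) is a crepant resolution, and Ishii, Ito and Nolla de Celis [IIN] found a chamber $C_A$ that realises it. Call a representation of $G$ *lifted* if it is trivial on $A$.

For abelian $G$, Reid's recipe [Cr] marks curves and divisors of $G$-Hilb with characters. Wormleighton used it to describe the walls of $C_0$ in [W1], and to label the walls along paths leaving $C_0$ in [W2]. He conjectured [W2, §4.1] that some path from $C_0$ to a chamber of the iterated Hilbert scheme, visiting no chamber twice, has every nontrivial lifted character among its labels. He proved this when each such character marks a curve that must be flopped on the way. He also checked an analogue for the dihedral and tetrahedral groups.

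The paths of [W2] avoid walls of type III, the walls that contract a surface to a curve. Our first result is that the conjecture fails under this convention.

**Theorem 3.6.** *Let $r$ be odd and composite, let $G=\frac1r(1,1,r-2)$, and let $A$ be any nontrivial proper subgroup. The character of $x^{|A|}$ is lifted and nontrivial, but it is not a label of any admissible path without walls of type III.*

The walls of type III of $C_0$ do receive labels in [W2], and the same rule makes sense along any path. Once these walls are admitted there are no exceptions, and the endpoint can be arbitrary.

**Theorem 5.3.** *Let $G$ be abelian, let $A$ be a nontrivial proper subgroup, and let $Y$ be a projective crepant resolution of $\mathbb C^3/G$. There is an admissible path, ending in a chamber $C$ with $\mathcal M_C\cong Y$, whose labels include all the nontrivial lifted characters.*

Wormleighton also asked whether most walls on the path can be labelled by lifted characters, and he proposed the trihedral groups as a family of non-abelian examples. We address both points with a different labelling, defined for every finite group. It records the generators of the submodules that destabilise at a wall.

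**Theorem 6.3.** *Let $G\subset \mathrm{SL}(3,\mathbb C)$ be finite. Suppose that $T$ has a free orbit in the fibre of $A$-Hilb over the origin; this holds if some element of $A$ has no eigenvalue $1$. Then every nontrivial lifted irreducible representation is a generator label of every path from $C_0$ to $C_A$. Along a suitable line segment from $C_0$ to $C_A$ there are no other generator labels.*

Section 2 recalls the moduli spaces. Section 3 describes the abelian case and gives the counterexamples. In Section 4 we find, for each lifted character, a chamber or wall that forces it to be a label. In Section 5 we join these by a single path. Section 6 treats arbitrary finite groups.

## 2. Preliminaries

A *$G$-constellation* is a $G$-equivariant $\mathbb C[x,y,z]$-module that is isomorphic to $\mathbb C[G]$ as a representation. It is a *$G$-cluster* if it is generated by its invariant line. Put
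$$\Theta=\{\theta\in\operatorname{Hom}(R(G),\mathbb R)\mid \theta(\mathbb C[G])=0\}.$$

**Definition 2.1.** A constellation $F$ is *$\theta$-stable* if $\theta(E)>0$ for every equivariant submodule $0\neq E\subsetneq F$. It is *$\theta$-semistable* if $\theta(E)\ge0$ for all such $E$. The parameter $\theta$ is *generic* if the two notions agree.

From now on all submodules are equivariant. A family of constellations splits as $\bigoplus_\rho\mathcal R_\rho\otimes\rho$, and the $\mathcal R_\rho$ are its *tautological bundles*.

**Theorem 2.2** ([Ki], [BKR], [CI, §§2–3]). *Let $G\subset\mathrm{SL}(3,\mathbb C)$ be finite.*

1. *The generic parameters form a dense disjoint union of finitely many open convex polyhedral cones, called chambers.*
2. *For each chamber $C$, the fine moduli space $\mathcal M_C$ of stable constellations is a projective crepant resolution of $\mathbb C^3/G$. The parameters that are positive on all nontrivial irreducible representations lie in one chamber $C_0$, whose stable constellations are the clusters.*
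3. *For rational $\theta\in\overline C$, there is a projective morphism $\mathcal M_C\to\overline{\mathcal M}_\theta$ sending a constellation to the sum of its Jordan–Hölder factors with respect to $\theta$. It contracts a complete curve $\ell$ if and only if $\sum_\rho\theta(\rho)\deg\mathcal R_\rho|_\ell=0$.*

A *wall* is an intersection $\overline C\cap\overline{C'}$ of codimension one. Paths are assumed to meet the non-generic locus only by crossing walls at general points, finitely many times. Only the signs of finitely many integral linear forms matter, so we may take these points to be rational.

At such a point $\theta$, the *unstable locus* is the set of $F\in\mathcal M_C$ that are not $\theta$-stable.

**Remark 2.3.** The spaces $\mathcal M_C$ and $\mathcal M_{C'}$ are irreducible, so they have the same image in $\overline{\mathcal M}_\theta$, namely the closure of the set of free orbits. We write $Y_\theta$ for the normalisation of this image.

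**Theorem 2.4** ([IIN, §2]). *Let $\theta_A$ and $\theta_T$ be stability conditions for $A$ and $T$ that are positive on all nontrivial irreducible representations. For small $\varepsilon>0$, the parameter*
$$\vartheta(\rho)=\theta_A(\rho|_A)+\varepsilon\,\theta_T(\rho^A)$$
*lies in a chamber $C_A$, and $\mathcal M_{C_A}\cong T\text{-Hilb}(A\text{-Hilb}\,\mathbb C^3)$. The constellation attached to a $T$-cluster $W\subset A\text{-Hilb}$ is the space of sections over $W$ of the universal $A$-cluster.*

## 3. The abelian case

In Sections 3–5 the group $G$ is diagonal, of order $r$.

### 3.1. Triangulations and Reid's recipe

Let $\Delta\subset\mathbb R^3$ be the triangle whose corners are the standard basis vectors $e_1,e_2,e_3$. A point $v$ in the plane of $\Delta$ is a *lattice point* if $\operatorname{diag}(e^{2\pi iv_1},e^{2\pi iv_2},e^{2\pi iv_3})\in G$.

Crepant resolutions correspond to triangulations of $\Delta$ that use all its lattice points. Each consists of $r$ unimodular triangles. Triangles correspond to torus-fixed points, interior edges to complete invariant curves, and interior vertices to compact divisors. We write $\Sigma_C$ for the triangulation of $\mathcal M_C$, and put $\Sigma_0=\Sigma_{C_0}$.

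We regard a Laurent monomial $x^ay^bz^c$ as the affine function taking the values $a,b,c$ at $e_1,e_2,e_3$. The invariant monomials are then the integral affine functions, and $xyz$ is the constant function $1$.

For a triangle $\tau\in\Sigma_0$ and a character $\sigma$, exactly one monomial in $\mathbb C[x,y,z]$ of character $\sigma$ is minimal among such monomials at every point of $\tau$. We call it a *basis monomial at $\tau$*. The basis monomials at $\tau$ form a basis of every cluster in the chart of $\tau$, and any divisor of one of them is again one of them; see [Na], [CR].

An interior edge $e$ of $\Sigma_0$ is cut out by a primitive invariant ratio $m_1:m_2$ of coprime monomials. Reid's recipe *marks* $e$ with their common character. It also marks each interior vertex with one or two characters. We need only the following facts.

**Theorem 3.1.**

1. ([CR]) *There are segments issuing from the corners of $\Delta$, which we call spokes, that divide $\Delta$ into dilated unimodular triangles. The triangulation $\Sigma_0$ is obtained by subdividing each of these along the lattice lines parallel to its sides.*
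2. ([Cr]) *Every nontrivial character marks either some interior edges or an interior vertex, and not both.*

**Remark 3.2.** Let $\tau,\tau'$ be the triangles of $\Sigma_0$ containing $e$, ordered so that $m_1\le m_2$ on $\tau$. Their basis monomials of character $\sigma$ agree on $e$. They therefore have the form $nm_1^j$ and $nm_2^j$, where $j\geq 0$ is the degree of $\mathcal R_\sigma$ on the curve of $e$.

The two fixed clusters are different, so $j\ge1$ for some $\sigma$. Hence $m_1$ is a basis monomial at $\tau$, and $m_2$ is one at $\tau'$.

### 3.2. The labels of a path

**Theorem 3.3** ([CI]; for (3) see also [W1, Theorem 4.17]).

1. *Every projective crepant resolution is $\mathcal M_C$ for some chamber $C$.*
2. *Every wall has one of the following types.*
   - *Type 0: no curve is contracted, the unstable locus is a compact divisor, and the triangulation does not change.*
   - *Type I: a single $(-1,-1)$-curve is contracted, and its edge is flipped.*
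   - *Type III: the unstable locus is a toric $\mathbb P^1$-bundle over $\mathbb P^1$ or $\mathbb A^1$, its fibres are the contracted curves, and the triangulation does not change.*
3. *Every compact irreducible divisor of $G$-Hilb is the unstable locus of a wall of $C_0$ of type 0.*

**Definition 3.4.** A path is *admissible* if it starts in $C_0$ and visits no chamber twice. The marks of $\Sigma_0$ are carried along the path: at a flip, the new edge inherits the mark of the old one, and all other marks are unchanged.

The *labels* of the path are:

- at each wall of type 0 with irreducible unstable locus, the marks of the corresponding vertex;
- at each wall of type I or III, the marks of the contracted edges.

For paths without walls of type III this is the definition of [W2, §2]. For a first wall of type III it agrees with the label given there to that wall of $C_0$.

**Conjecture 3.5** (Wormleighton). *There is an admissible path without walls of type III, ending in a chamber $C$ with $\mathcal M_C\cong T\text{-Hilb}(A\text{-Hilb}\,\mathbb C^3)$, whose labels include all the nontrivial lifted characters.*

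### 3.3. The counterexamples

**Theorem 3.6.** *Let $r$ be odd and composite, let $G=\frac1r(1,1,r-2)$, and let $A$ be any nontrivial proper subgroup. The character of $x^{|A|}$ is lifted and nontrivial, but it is not a label of any admissible path without walls of type III.*

*Proof.* The lattice points of $\Delta$ are $e_1$, $e_2$ and the collinear points
$$p_j=\tfrac1r(j,\,j,\,r-2j),\qquad 0\le j\le \tfrac{r-1}2 .$$
The primitive segments between them are $p_jp_{j+1}$, $e_1p_j$, $e_2p_j$ and $e_1e_2$. No two of these cross, so there is only one triangulation and no wall has type I. Thus every label of a path without walls of type III marks a vertex.

For $j\ge 1$, the invariant monomial $z^j/y^{r-2j}$ vanishes at $e_1$ and $p_j$, and takes the value $1$ at $p_{j-1}$. So the edge $e_1p_j$ is marked with the character of $y^{r-2j}$, which is also that of $x^{r-2j}$.

The number $|A|$ is odd and $1<|A|<r$, so it equals $r-2j$ for one of these $j$. The character of $x^{|A|}$ is trivial on $A$ but not on $G$. It marks an edge, so by Theorem 3.1(2) it marks no vertex. ∎

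## 4. Witnesses of a character

### 4.1. Three kinds of witness

**Definition 4.1.** A *witness* of a character $\chi$ is one of the following:

- (a) a wall of type 0 whose unstable locus is the divisor of a vertex marked $\chi$;
- (b) a chamber whose triangulation omits an edge of $\Sigma_0$ marked $\chi$;
- (c) a wall that contracts, on one of its sides, an edge which is also an edge of $\Sigma_0$ marked $\chi$.

**Lemma 4.2.** *If an admissible path visits a witness of $\chi$, or crosses one in either direction, then $\chi$ is one of its labels.*

*Proof.* In case (a), the moduli spaces on both sides are isomorphic to $Y_\theta$. Their unstable loci are preimages of the same subset of $\overline{\mathcal M}_\theta$, so the direction of crossing does not matter.

In cases (b) and (c), let $e$ be the edge in question. If $e$ is ever flipped, then its first flip has label $\chi$. This must happen in case (b).

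In case (c), suppose that $e$ is never flipped. Then it is present on both sides of the wall and keeps its mark. An edge is contracted exactly when it is not contained in the $1$-skeleton of the subdivision defining $Y_\theta$. So $e$ is contracted on both sides, and $\chi$ is a label. ∎

### 4.2. Walls that contract a given edge

The next lemma is a converse to the description of walls of types I and III in [CI, §6].

**Lemma 4.3.** *Let $\tau,\tau'\subset\Delta$ be unimodular triangles meeting along an edge $e$. Let $U$ be the union of their charts, and let $\ell\subset U$ be the curve of $e$. Suppose that the family of free orbits over the torus extends to a family of constellations on $U$ whose tautological bundles have degree $0$ or $1$ on $\ell$, with both degrees occurring. Let $S$ be the set of characters of degree $1$.*

1. *The characters in $S$ span a submodule $F_S$ of each fibre $F$ over $\ell$.*
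2. *Suppose that some $\theta\in\Theta$ vanishes on $F_S$ and is positive on every other nonzero proper submodule of each such fibre. Then some wall contracts $e$.*

*Proof.* A map from a line bundle of degree $1$ to one of degree $0$ vanishes. This proves (1).

The hypothesis in (2) is an open condition on the hyperplane $\theta(F_S)=0$. We may therefore take $\theta$ general in this hyperplane, and it then lies on a wall. Let $C$ be the adjacent chamber on which $F_S$ has positive weight.

The fibres over $\ell$ are stable for $C$. So the toric birational map $U\dashrightarrow\mathcal M_C$ is defined at both fixed points, and hence on all of $U$. Both varieties are smooth and crepant over $\mathbb C^3/G$, so this morphism is étale. Being birational, it is an open immersion.

Thus $e$ is an edge of $\Sigma_C$. Since
$$\sum_\sigma\theta(\sigma)\deg\mathcal R_\sigma|_\ell=\theta(F_S)=0,$$
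it is contracted by Theorem 2.2(3). ∎

**Corollary 4.4.** *If every tautological bundle of $G$-Hilb has degree at most $1$ on the curve of an interior edge $e\in\Sigma_0$, then some wall contracts $e$.*

*Proof.* Let $e$ have ratio $m_1:m_2$ and mark $\chi$. By Remark 3.2, the basis monomials with character in $S$ are multiples of $m_1$ in one chart and of $m_2$ in the other. (They form the $G$-igsaw pieces of [Na] and [W1].) So, for each cluster $F$ on the curve, $F_S$ is generated by its line of character $\chi$.

Choose $\theta$ positive on all characters other than $\chi$ and the trivial one. Fix these two remaining values by requiring $\theta(F_S)=\theta(F)=0$.

A proper submodule $E\subset F$ omits the trivial character. If it contains $\chi$, then it contains $F_S$. Hence $\theta(E)>0$ unless $E=0$ or $E=F_S$, and Lemma 4.3 applies. ∎

One group requires a family that does not consist of clusters.

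**Example 4.5.** Let $G=\frac18(2,1,5)$ and put
$$p=\tfrac18(4,2,2),\qquad q=\tfrac18(2,1,5),\qquad m=\tfrac18(0,4,4).$$
We show that some wall contracts $e=pq$.

Take the unimodular triangles $\tau=pqm$ and $\tau'=pqe_1$. Put $w=x$ on $\tau$ and $w=y^2$ on $\tau'$. These two functions agree on $e$. The set
$$B=\{1,\ y,\ z,\ z/y\}\cdot\{1,\ w\}$$
contains one Laurent monomial of each character. The product of a variable with an element of $B$ is an element of $B$ times a product of the invariants
$$x/w,\qquad y^2/w,\qquad z^2/y^2,\qquad wy^3/z,\qquad wxy/z .$$
All five are nonnegative at the vertices of the relevant triangle. So $B$ is a basis of a family of constellations on each chart. The two families glue to a natural family in the sense of [Lo]. Its tautological bundles have degree $1$ on the curve of $e$ for the four multiples of $w$, and degree $0$ otherwise.

Over this curve, both $F/F_S$ and $F_S$ have nonzero multiplications
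$$y\longleftarrow 1\longrightarrow z\longleftarrow z/y ,$$
where we omit the factor $w$ in the case of $F_S$. In both modules give the four positions the weights $1,-2,2,-1$, from left to right. This is the "favorite condition" that Graffeo [Gr] attaches to a staircase of this shape.

The nonempty proper subsets closed under the arrows are
$$\{y\},\quad\{z\},\quad\{y,z\},\quad\{z,z/y\},\quad\{y,z,z/y\},\quad\{1,y,z\}.$$
Their weights are $1,2,3,1,2,1$. So $F_S$ and $F/F_S$ are both stable of weight zero. The extension does not split, because one of $x/w$ and $y^2/w$ equals $1$ in each chart. Hence Lemma 4.3 applies.

### 4.3. Existence of witnesses

**Proposition 4.6.** *Every nontrivial character $\chi$ with nontrivial kernel has a witness.*

*Proof.* If $\chi$ marks a vertex, apply Theorem 3.3(3). So assume that $\chi$ marks edges.

Suppose first that one of these edges is crossed transversally, at an interior point, by a segment between lattice points $s,t\in\Delta$. We may take this segment to be primitive. Star subdivide $\Delta$ at $s$, then at $t$, and then at all the other lattice points. The result is a projective crepant resolution with edge $st$. Theorem 3.3(1) then gives a witness of kind (b).

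We may therefore assume:

$(*)$ no edge marked $\chi$ is crossed in this way.

An edge that is not on a spoke is a diagonal of a lattice parallelogram in $\Delta$. So every edge marked $\chi$ lies on a spoke. Take a maximal spoke containing such an edge, say from $e_1$ to a point $p$. Its last edge $e$ is also marked $\chi$, since collinear edges have the same ratio.

Let $u_i$ be the primitive vector at $p$ pointing towards $e_i$. At $p$, spokes and sides of $\Delta$ can only have the directions $\pm u_i$. An angle smaller than $\pi$ between two consecutive ones is a corner of a dilated unimodular triangle. It is therefore the angle of a single triangle of $\Sigma_0$.

Spokes from $e_2$ and $e_3$ cannot both continue beyond $p$. If they did, the pairs $(u_2,u_3)$, $(u_1,-u_2)$ and $(u_1,-u_3)$ would be lattice bases, which forces $u_1=-u_2-u_3$. The segment from $p-u_2$ to $p-u_3$ would then cross $e$, contrary to $(*)$.

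Up to exchanging $e_2$ and $e_3$, two cases remain.

**Case 1.** *Either $p$ lies on the side $e_2e_3$, or a spoke from $e_3$ continues beyond $p$.*

Use lattice coordinates $(X,Y)$ with origin $p$ and basis $u_1,u_3$. Then
$$e_1=(k,0),\qquad e_2=(-k',-d),\qquad e_3=(0,h),$$
with $k,d,h\geq1$ and $k'\ge0$. As monomials, $X=x^k/y^{k'}$ and $Y=z^h/y^d$.

The triangle $\tau$ with vertices $(0,0)$, $(1,0)$, $(0,-1)$ belongs to $\Sigma_0$. Apply Remark 3.2 to its two edges at $p$. It shows that $z^h$ and $y^{k'}$ are basis monomials at $\tau$; the second claim is trivial when $k'=0$.

The monomial $y^d$ has the same character as $z^h$, so it is not a basis monomial at $\tau$. It therefore does not divide $y^{k'}$, which means that $d>k'$.

Suppose that some tautological bundle had degree at least $2$ on the curve of $e$. Then $z^{2h}$ would be a basis monomial at $\tau$. However,
$$x^{k-1}y^{\,d-k'-1}z^{h-1}=z^{2h}\cdot\frac{X}{Y\cdot xyz}$$
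is a monomial in $\mathbb C[x,y,z]$ of the same character, and its value at $p$ is smaller by $1$. This is a contradiction. Corollary 4.4 now gives a witness of kind (c).

**Case 2.** *The point $p$ is interior, and no spoke continues beyond it.*

No angle at $p$ exceeds $\pi$, so spokes from all three corners end at $p$, and $u_1+u_2+u_3=0$. Take $p$ as the origin and write $e_i=k_iu_i$. The three spokes are cut out by the pairwise ratios of
$$x^{k_1},\qquad y^{k_2},\qquad z^{k_3},$$
so all of them are marked $\chi$. We may therefore renumber so that $k_1\le k_2\le k_3$.

For $i\neq j$ and $a,b\ge0$, the point $au_i+bu_j$ lies in $\Delta$ if and only if $a/k_i+b/k_j\le1$. The two segments
$$[\,u_1+u_3,\ u_2+u_3\,]\qquad\text{and}\qquad[\,u_1,\ u_2+2u_3\,]$$
cross the edge $[0,u_3]$ at its midpoint. By $(*)$, neither is contained in $\Delta$. Hence
$$k_1=1\qquad\text{and}\qquad \frac1{k_2}+\frac2{k_3}>1 .$$

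In particular, $\chi$ is the character of $x$. A nontrivial element of its kernel gives a lattice point in the interior of the side $e_2e_3$. So $\gcd(k_2,k_3)>1$, and the inequality forces $k_2=k_3=2$.

It follows that $r=k_1k_2+k_2k_3+k_3k_1=8$. In the original coordinates, $p=\frac18(4,2,2)$ and $p+u_3=\frac18(2,1,5)$. Thus $G=\frac18(2,1,5)$, and Example 4.5 gives a witness of kind (c). ∎

## 5. The graph of chambers

Let $\Gamma$ be the graph whose vertices are the chambers and whose edges are the walls. Chambers are convex, so every simple path in $\Gamma$ starting at $C_0$ is realised by an admissible path.

Tensoring constellations with a character $\eta$ induces a linear automorphism of $\Theta$, and hence an automorphism $C\mapsto\eta C$ of $\Gamma$. The isomorphism $\mathcal M_C\to\mathcal M_{\eta C}$ is the identity on free orbits. It therefore preserves triangulations, unstable loci and contracted edges. In particular, *a translate of a witness of $\chi$ is again a witness of $\chi$*.

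**Lemma 5.1.** *If $\eta$ is nontrivial, then no torus-fixed constellation is stable for both $C$ and $\eta C$. In particular, every chamber has $r$ distinct translates.*

*Proof.* Consider the open set of constellations that are stable for both chambers. On it, the maps $F\mapsto F$ and $F\mapsto F\otimes\eta$ to $\mathcal M_{\eta C}$ agree on free orbits, so they agree everywhere. Thus $F\cong F\otimes\eta$ for every such $F$.

Suppose that $F$ is torus-fixed. Its equivariant endomorphisms are scalars, so the torus action lifts to $F$. On $G$, the lifted action differs from the given one by a character.

The space $\operatorname{Hom}(F,F\otimes\eta)$ is one-dimensional. Its generator is therefore homogeneous for the torus, with a weight whose restriction to $G$ is $\eta^{\pm1}$. This weight is nonzero, so the generator is nilpotent as a linear operator on $F$. But it is an isomorphism, which is a contradiction. ∎

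The next lemma is a form of Balinski's theorem [Ba]. We include the standard topological proof.

**Lemma 5.2.** *For $r\geq4$, the graph $\Gamma$ is $(r-1)$-connected.*

*Proof.* We first check that the closure of a chamber contains no line. A torus-fixed stable constellation is supported at the origin, so it has a flag of submodules with one-dimensional quotients. If $\theta$ and $-\theta$ both lie in the closure, then $\theta$ vanishes on this flag, and so $\theta=0$.

Remove at most $r-2$ chambers. Let $K$ be the intersection of the union of their closures with the unit sphere $S^{r-2}\subset\Theta$. The closures cover $K$ by polyhedra whose nonempty intersections are contractible.

The nerve of this cover has at most $r-2$ vertices. It is either a simplex or has dimension at most $r-4$, so $\widetilde H^{r-3}(K)=0$. By Alexander duality, $S^{r-2}\smallsetminus K$ is connected.

A general path in this open set joins any two of the remaining chambers through walls. Finally, $\Gamma$ has at least $r$ vertices by Lemma 5.1. ∎

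We shall use the theorem of Häggkvist and Thomassen [HT]: *in a $(k+1)$-connected graph, any $k$ pairwise disjoint edges lie on a common cycle.*

**Theorem 5.3.** *Let $G$ be abelian, let $A$ be a nontrivial proper subgroup, and let $Y$ be a projective crepant resolution of $\mathbb C^3/G$. There is an admissible path, ending in a chamber $C$ with $\mathcal M_C\cong Y$, whose labels include all the nontrivial lifted characters.*

*Proof.* We have $r\ge4$ and $|T|\le r/2$. By Proposition 4.6, we can choose a witness for each nontrivial lifted character. When two of these characters mark the same vertex, we use a single wall for both. This gives $s\le r/2-1$ witnesses.

Call a chosen wall *special* if its two chambers are translates of each other. We claim that at most one wall is special.

A special wall does not change the triangulation, so it is not of type I. By Lemma 5.1, its unstable locus contains all $r$ fixed points. If it has type III, then $r=4$ and $s=1$. If it has type 0, then its vertex lies in all $r$ triangles of $\Sigma_0$. This can hold for only one vertex, because two vertices share at most two triangles. The claim follows.

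We now replace the witnesses by disjoint edges of $\Gamma$, treating the special wall first if there is one. Let $V$ be the set of chambers used so far, starting from $V=\{C_0\}$. Each step adds two chambers, so $|V|\le r-3$ before every step.

- For the special wall, at most two of the $r$ characters translate it to an edge meeting $\{C_0\}$. Choose another character.
- For any other wall, the two chambers lie in different free orbits. So at most $|V|<r$ characters translate it to an edge meeting $V$. Choose another character.
- For a chamber, choose a translate outside $V$. It has at least $r-1$ neighbours by Lemma 5.2, so we can join it to a neighbour outside $V$.

At the end, $|V|\le r-1$. By Theorem 3.3(1) and Lemma 5.1, at least $r$ chambers have moduli space $Y$. Choose one of them, $C$, outside $V$.

Add the edge $C_0C$ to $\Gamma$ if it is not already present. Together with the edges chosen above, it gives
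$$s+1\le r/2\le r-2$$
pairwise disjoint edges in an $(r-1)$-connected graph. By [HT], they lie on a cycle.

Deleting the edge $C_0C$ from this cycle leaves a simple path in $\Gamma$ from $C_0$ to $C$. It visits or crosses a witness of every nontrivial lifted character. Lemma 4.2 completes the proof. ∎

**Remark 5.4.** The assumption $A\neq1$ is necessary. For $G=\frac13(1,1,1)$, every wall has type 0, and the character of $x$ marks edges. This character is therefore never a label.

The proof of Theorem 5.3 does not control the types of the intermediate walls. We do not classify the pairs $(G,A)$ for which type III can be avoided.

## 6. The generators of a chamber

In this section $G\subset\mathrm{SL}(3,\mathbb C)$ is any finite group. For an irreducible representation $\rho$, let $S_\rho$ be the module $\rho$ on which $x,y,z$ act as zero. We say that $\rho$ is a *generator* of a module if that module surjects onto $S_\rho$.

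**Definition 6.1.** Let $\operatorname{Gen}(C)$ be the set of nontrivial generators of constellations in $\mathcal M_C$.

Suppose that a path leaves $C$ through a wall at $\theta$. The *generator labels* of this crossing are the nontrivial generators of the submodules $E\subsetneq F$ with $F\in\mathcal M_C$ and $\theta(E)=0$.

For example, in Corollary 4.4 the destabilising submodule is generated by the character that marks the edge. So that character is a generator label of the crossing.

**Lemma 6.2.** *Consider a crossing from $C$ to $C'$ at $\theta$.*

1. *Every $\rho\in\operatorname{Gen}(C')\smallsetminus\operatorname{Gen}(C)$ is a generator label.*
2. *Every generator label $\rho$ satisfies $\theta(\rho)\le0$.*

*Proof.* (1) Let $F'\in\mathcal M_{C'}$ surject onto $S_\rho$. Take a Jordan–Hölder filtration of $F'$ with respect to $\theta$, and consider the first step on which the surjection is nonzero. The corresponding factor $K$ surjects onto $S_\rho$.

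By Remark 2.3, some $F\in\mathcal M_C$ has the same Jordan–Hölder factors. A step $E$ in a Jordan–Hölder filtration of $F$ surjects onto $K$, and hence onto $S_\rho$. It satisfies $\theta(E)=0$. Moreover $E\ne F$, because $\rho\notin\operatorname{Gen}(C)$.

(2) The kernel of $E\to S_\rho$ is a submodule of a $\theta$-semistable constellation. Its weight is $-\theta(\rho)$, which is therefore nonnegative. ∎

**Theorem 6.3.** *Let $G\subset \mathrm{SL}(3,\mathbb C)$ be finite. Suppose that $T$ has a free orbit in the fibre of $A$-Hilb over the origin; this holds if some element of $A$ has no eigenvalue $1$. Then every nontrivial lifted irreducible representation is a generator label of every path from $C_0$ to $C_A$. Along a suitable line segment from $C_0$ to $C_A$ there are no other generator labels.*

*Proof.* We first check the sufficient condition. If $g\in A$ has no eigenvalue $1$, then the ages of $g$ and $g^{-1}$ add up to $3$, so one of them has age $1$. By Ito and Reid [IR], it determines a crepant divisor whose centre is the origin. This divisor is a surface in the fibre of $A$-Hilb over the origin.

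The group $T$ acts faithfully on $A$-Hilb and preserves a nowhere vanishing $3$-form. Its nontrivial elements therefore have fixed loci of codimension at least $2$. So a general point of the surface has a free orbit.

Now let $W$ be a free orbit in the fibre. By Theorem 2.4,
$$F=\bigoplus_{Z\in W}H^0(\mathcal O_Z)$$
belongs to $\mathcal M_{C_A}$. Each $A$-cluster $Z\in W$ is supported at the origin. Evaluation there maps $F$ onto the regular representation of $T$, with $x,y,z$ acting as zero.

Hence $\operatorname{Gen}(C_A)$ contains every nontrivial lifted irreducible representation. On the other hand, $\operatorname{Gen}(C_0)$ is empty, since clusters are generated by $1$. Lemma 6.2(1) gives the assertion about arbitrary paths.

If an irreducible representation $\rho$ is not lifted, then $\rho^A=0$, because $A$ is normal. So $\vartheta(\rho)=\theta_A(\rho|_A)>0$.

Choose a general parameter that is positive on all nontrivial irreducible representations, and join it by a line segment to a general parameter near $\vartheta$. This segment runs from $C_0$ to $C_A$. Every irreducible representation that is not lifted has positive weight along all of it. By Lemma 6.2(2), none of these is a generator label. ∎

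**Example 6.4.** Let $G=A\rtimes\mathbb Z/3\mathbb Z$ be trihedral, so that $A\ne1$ is diagonal and $\mathbb Z/3\mathbb Z$ permutes the coordinates cyclically.

If $A$ contains $\operatorname{diag}(\zeta,\zeta^{-1},1)$, then it also contains $\operatorname{diag}(\zeta,\zeta^{-2},\zeta)$. It follows that $A$ has an element without eigenvalue $1$, unless $A\cong(\mathbb Z/2\mathbb Z)^2$. In that case the fibre of $A$-Hilb over the origin consists of three curves, which $T$ permutes cyclically. Theorem 6.3 therefore applies to every trihedral group.

**Remark 6.5.** Some hypothesis is needed in Theorem 6.3. For $G=\frac1{2m}(1,1,2m-2)$ with $m\ge2$ and $A=\frac12(1,1,0)$, one has $C_A=C_0$ by [IIN]. The constant path then has no labels at all.
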